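\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CS}{\mathrm{CS}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Runge theorem for conservative polynomials]{A Runge theorem for conservative polynomials and the indices of homogeneous convex foliations}
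\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial is conservative if it fixes each of its critical points. We show that these rigid maps satisfy a \textsc{Runge} theorem: if $K\subset\C$ is compact with connected complement, every function $g$ which is holomorphic and locally injective near $K$ and satisfies $g(\partial K)\cap K=\emptyset$ is a uniform limit on $K$ of conservative polynomials. It follows that the \textsc{Camacho-Sad} indices of the homogeneous convex foliations on $\pp$ are dense in the half-plane $\Re\lambda\leq\frac12$, so that a conjecture of \textsc{Bedrouni} and \textsc{Mar\'{\i}n} fails in every large degree. We disprove their other conjecture in degree $16$. We also obtain that the constant $4$ in \textsc{Smale}'s mean value inequality is optimal among conservative polynomials. We end with two conjectures.
\end{abstract}
\maketitle

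\section{Introduction and statements of results}

\noindent This article settles the two conjectures stated by S.~\textsc{Bedrouni} and D.~\textsc{Mar\'{\i}n} in \cite[\S3]{BM19} and solves an approximation problem which lies behind the second one. The vocabulary on foliations is that of \cite{BM18,BM19}.

A rational map is \textsl{critically fixed} if each of its critical points is fixed; a critically fixed polynomial is called \textsl{conservative}. Every rational map $f$ of degree $d\geq2$ can be written $f(z)=-A(1,z)/B(1,z)$ with $A,B$ coprime forms of degree $d$, and so defines a homogeneous foliation $\mathcal H$ on $\pp$, given by $A\mathrm dx+B\mathrm dy$. This foliation is convex exactly when $f$ is critically fixed. Its non radial singularities $s$ on the line at infinity $\ell_\infty$ then correspond to the non critical fixed points of $f$, and
\[
\CS(\mathcal H,\ell_\infty,s)=\frac1{1-\mu},
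\]
where $\mu$ is the multiplier (see \cite[\S1 and \S3]{BM19}). These fixed points are repelling, so the index has real part $<\frac12$ (\emph{cf.} \textsc{Crane} \cite{Cra06}).

Let $\mathcal{HCS}_d$ be the set of numbers $\lambda$ such that $\lambda$ and $1/\lambda$ both occur as such indices in degree $d$. The classification of the reduced convex foliations of degree $5$ in \cite{BM19} rests on the computation of $\mathcal{HCS}_5$. With higher degrees in mind, the following statements are conjectured there, and checked for $d\leq6$:
\begin{itemize}
\item[(C1)] $\mathcal{HCS}_d=\{(1-d)^{\pm1}\}$ for all $d\neq4,5,7$;
\item[(C2)] every such index satisfies $\Re\CS(\mathcal H,\ell_\infty,s)\leq-\frac1{d-1}$; equivalently, $\mu$ lies in the disc with diameter $[1,d]$.
\end{itemize}

Critically fixed maps are very rigid. In each degree they form finitely many conjugacy classes, which are indexed by planar trees for polynomials (\textsc{Tischler} \cite{Tis89}) and by planar graphs in general (\cite{CGNPP15,Hlu19}). Our main result shows that in large degree this rigidity leaves almost no trace on their local behaviour.

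\begin{thmalph}\label{thm:runge}
Let $K\subset\C$ be a compact set with connected complement and let $g$ be holomorphic near $K$. Assume that $g$ has no critical point in $K$ and that $g(\partial K)\cap K=\emptyset$. Then there are conservative polynomials $f_d$, with $\deg f_d=d$, which converge to $g$ uniformly on a neighbourhood of $K$ as $d\to\infty$.
\end{thmalph}

\begin{rem}
Neither assumption on $g$ can be dropped. On the closed unit disc, the functions $z^2+10$ and $z/2$ are not limits of conservative polynomials, by \textsc{Hurwitz}'s theorem: a nearby polynomial has a critical point which is not fixed, resp. a non critical attracting fixed point.
\end{rem}

Since $g(K)$ may contain $K$, the theorem allows us to prescribe dynamics.

\begin{coralph}\label{cor:germs}
Let $Z\subset\C$ be finite and let $g$ be holomorphic near $Z$, with $g'\neq0$ on $Z$. If every cycle of $g$ contained in $Z$ is repelling, then $g$ is the uniform limit, on a neighbourhood of $Z$, of conservative polynomials $f_d$ with $\deg f_d=d$.
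\end{coralph}

For foliations this means that the inequality $\Re\CS<\frac12$ is asymptotically the only constraint on any given number of indices.

\begin{thmalph}\label{thm:indices}
Let $\lambda_1,\ldots,\lambda_n\in\C$ with $\Re\lambda_i\leq\frac12$, and let $\e>0$. For every sufficiently large $d$ there is a homogeneous convex foliation $\mathcal H$ of degree $d$ on $\pp$ with distinct non radial singularities $s_1,\ldots,s_n\in\ell_\infty$ such that $|\CS(\mathcal H,\ell_\infty,s_i)-\lambda_i|<\e$ for all $i$. In particular, the non zero multipliers of the fixed points of conservative polynomials are dense in $\{|\mu|\geq1\}$, and {\rm(C2)} is false in every sufficiently large degree.
\end{thmalph}

Statement (C1) concerns exact coincidences and requires an exact example.

\begin{thmalph}\label{thm:16}
The numbers $-\frac35$ and $-\frac53$ belong to $\mathcal{HCS}_{16}$. Hence {\rm(C1)} is false.
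\end{thmalph}

Conservative polynomials first arose in connection with \textsc{Smale}'s inequality \cite{Sma81}: if $f$ is a polynomial of degree $\geq2$ and $f'(z_0)\neq0$, then
\[
S(f,z_0):=\min_{f'(c)=0}\left|\frac{f(c)-f(z_0)}{(c-z_0)f'(z_0)}\right|\leq4.
\]
It has recently been shown that $4$ cannot be replaced by $1$ (see \cite{AC26}), and then, by \textsc{Goel} \cite{Goe26} using a reduction of \textsc{Jatar} and \textsc{Ng} \cite{JN26}, that it cannot be lowered at all. If $f$ is conservative and $z_0$ is fixed, then $S(f,z_0)=1/|f'(z_0)|<1$. At other points, being conservative is of no help.

\begin{coralph}\label{cor:smale}
\emph{(a)} For every $\e>0$ and every sufficiently large $d$ there is a conservative polynomial $f$ of degree $d$ with $f'(0)\neq0$ and $S(f,0)>4-\e$.

\emph{(b)} Every continuous function $[0,1]\to\R$ is a uniform limit of conservative polynomials.
\end{coralph}

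The results closest to Theorem~\ref{thm:runge} are the following. \textsc{Bishop} and \textsc{Lazebnik} \cite{BL24} locate the critical points and critical values of \textsc{Runge} approximants. \textsc{Bishop} and \textsc{Pilgrim} \cite{BP15} approximate continua by \textsc{Julia} sets of postcritically finite polynomials. \textsc{DeMarco}, \textsc{Koch} and \textsc{McMullen} \cite{DKM20} prescribe the dynamics on the postcritical set. Here each critical point must coincide with its own critical value, although the natural approximants have their critical points near $\partial K$ and their critical values near $g(\partial K)$. We remove this discrepancy by carrying critical points of high multiplicity to their values along thin channels.

Several tools are borrowed. Lemma~\ref{lem:seam} plays the role of \textsc{Bishop}'s quasiconformal folding \cite{Bis15}, and glues strips in the spirit of \textsc{Bergweiler} and \textsc{Eremenko} \cite{BE17}. The use of a fixed point theorem to adjust critical values follows \cite{DKM20,BL19}. The last step is \textsc{Shishikura}'s surgery \cite{Shi87}.

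\section{Proof of the main results}

\noindent We write $D(a,r)$ for open discs, $\D=D(0,1)$, and $X\asymp Y$ when $X/Y$ is bounded above and below by positive constants. A \textsl{branch point} of a quasiregular map is a point where it is not locally injective. We need the following standard consequence of the $L^p$ theory of the \textsc{Beltrami} equation.

\begin{lem}[{\cite[Chapter~5]{AIM09}}]\label{lem:qc}
Given $\varkappa<1$ and $R>0$ there are $C,\alpha>0$ with the following property. If $\|\mu\|_\infty\leq\varkappa$ and $\mu$ vanishes outside $E\subset D(0,R)$, then the quasiconformal map $\varphi=z+o(1)$ of $\C$ with \textsc{Beltrami} coefficient $\mu$ satisfies $\sup|\varphi-\mathrm{id}|\leq C\area(E)^\alpha$. Within this class, $\varphi$ depends continuously on $\mu$ for convergence almost everywhere.
\end{lem}

The proof of Theorem~\ref{thm:runge} also uses Lemma~\ref{lem:reduction}, Lemma~\ref{lem:seam} and Proposition~\ref{pro:model} below.

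Call a pair $(U,g)$ \textsl{admissible} if $U$ is a \textsc{Jordan} domain with analytic boundary, $g(\partial U)\cap\overline U=\emptyset$, and $g=\gamma\circ h$, where $h\colon U\to\D$ is conformal and $\gamma$ is a polynomial without critical points in $\overline\D$.

\begin{lem}\label{lem:reduction}
Let $K$ and $g$ be as in Theorem~\ref{thm:runge}. There is a compact neighbourhood $K'$ of $K$ on which $g$ is a uniform limit of functions $\tilde g$ belonging to admissible pairs $(U,\tilde g)$ with $K'\subset U$.
\end{lem}

\begin{proof}
Choose a neighbourhood $V$ of $K$ which is a finite union of disjoint closed \textsc{Jordan} domains $V_i$ with analytic boundaries, so close to $K$ that $g'\neq0$ on $V$ and $g(\partial V)\cap V=\emptyset$. Fix a compact neighbourhood $K'$ of $K$ in the interior of $V$. Join the $V_i$ by disjoint smooth arcs, transverse to the immersed curves $g(\partial V_i)$, to form a connected set $X$ with connected complement.

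Let $D_\delta\supset X$ be a \textsc{Jordan} domain within distance $\delta$ of $X$, which is a tubular neighbourhood of the arcs near their intersections with $g(\partial V)$. For small $\delta$, the set $\partial V\cap g^{-1}(D_\delta)$ consists of a fixed number of arcs $I$ of length $O(\delta)$, and each $g(I)$ is a crosscut of $D_\delta$. The points of $V$ near $I$ are sent to one side of this crosscut. Glue to $V$, along $I$, a copy of the part of $D_\delta$ on the other side. In this way the interior of $V_i$ is enlarged to a simply connected \textsc{Riemann} surface $S_i$, and $g$ extends to a locally injective holomorphic function on $S_i$ whose boundary values lie outside $D_\delta$.

The harmonic measure of the arcs $I$ in $V_i$ tends to $0$ with $\delta$. By the maximum principle, the \textsc{Green} function of $S_i$ with a fixed pole therefore tends to that of $V_i$. So the normalized conformal map from the interior of $V_i$ onto $S_i$ tends locally uniformly to the identity. Composing it with the extension of $g$, we get a locally injective function $g_1$ on the interior of $V$, as close as we wish to $g$ on $K'$, whose boundary values lie outside $D_\delta$.

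Shrink $V$ slightly to $V'\supset K'$, so that $g_1(\partial V')\cap X=\emptyset$, and prolong the connecting arcs up to $V'$. This gives a connected set $X'\subset X$ with connected complement. Extend $g_1|_{V'}$ along each arc as a $C^1$ immersion into the connected set $\C\setminus X$. By \textsc{Mergelyan}'s theorem, the continuous zero-free function $\mathrm dg_1/\mathrm dz$ is a uniform limit of polynomials on $X'$. Integrating, we find a polynomial $g_2$, close to $g_1$, with $g_2'\neq0$ on $X'$ and $g_2(\partial X')\cap X'=\emptyset$. Finally, take for $U$ a sufficiently small analytic \textsc{Jordan} neighbourhood of $X'$, and approximate $g_2\circ h^{-1}$ by a polynomial near $\overline\D$.
\end{proof}

The next lemma glues two exponential maps whose arguments turn at very different speeds along a common boundary. This creates branch points, whose values can be prescribed. We write $\xi=x+iy$ and call the strip $|y-2\pi\nu|\leq\pi$ the \textsl{tile} of index $\nu\in\Z$. Given $M$, we fix a smooth function $\kappa$ with $|\kappa'|\leq2$, equal to $1$ for $x\leq5M$ and to $0$ for $x\geq5M+1$.

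\begin{lem}\label{lem:seam}
There are absolute constants $\delta,M_0>0$ such that the following holds for $M\geq M_0$. Let $W\colon\R\to\R$ have a locally \textsc{Lipschitz} derivative $\rho$ with $1\leq\rho\leq e^M$ and $|\rho'|\leq\rho/M$. Let $r$ be the piecewise affine function interpolating $\rho$ at the odd multiples of $\pi$. There are integers $m_\nu\geq1$ and points $\xi_\nu\in[-2M,2M]+2\pi i\nu$, depending only on $W$ and $M$, with the following property.

For all complex numbers $v,\lambda_\nu$ with $|v|\leq M$, $|\lambda_\nu|\leq\delta M$ and $|\lambda_{\nu+1}-\lambda_\nu|\leq\delta$, there is a quasiregular map $F$ on the strip $|x|\leq6M$, with absolutely bounded dilatation, such that:
\begin{itemize}
\item[(a)] $F=v+e^\xi$ near $x=-6M$, and $F=e^{r(y)x+iW(y)}$ near $x=6M$;
\item[(b)] the branch points of $F$ are the $\xi_\nu$ with $m_\nu\geq2$, and there $F(\xi_\nu)=v+e^{\lambda_\nu}$;
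\item[(c)] if $W(y)-y\in2\pi\Z$ on the tile $\nu$, then $m_\nu=1$; if moreover $\lambda_{\nu-1}=\lambda_\nu=\lambda_{\nu+1}=0$, then $F=v\kappa(x)+e^\xi$ on this tile;
\item[(d)] at almost every point, the \textsc{Beltrami} coefficient of $F$ depends continuously on $(\lambda_\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
All constants in this proof are absolute.

\smallskip\noindent$\bullet$ \emph{One tile.} For an integer $m\geq1$ and $|y|\leq\pi$, put
\[
G_m(\xi)=1-\Big(1-\frac{e^\xi}m\Big)^m.
\]
This function is negative on $y=\pm\pi$. For $m\geq2$ its only critical point is $\log m$, with value $1$, and $G_1=e^\xi$. If $\frac\pi2\leq|y|\leq\pi$, then $u=-e^\xi$ has $\Re u\geq0$. Hence $|1+u/m|>1$ and $|1-(1+u/m)^{-m}|\leq\min(2,|u|)$. It follows that $G_m\neq0$ there and
\begin{equation}\label{eq:logder}
\left|\frac{G_m'}{G_m}\right|=\frac{|u|}{|1+u/m|\,|1-(1+u/m)^{-m}|}\geq\frac13.
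\end{equation}
For a large constant $c$ we have
\[
G_m=e^{\xi+\epsilon^-}\quad(x\leq-c),\qquad G_m=-e^{m(\xi-i\pi-\log m+\epsilon^+)}\quad(x\geq\log m+c),
\]
where $\epsilon^\pm$ are holomorphic, $2\pi i$-periodic, real on $y=\pm\pi$, and $O(e^{-c})$ together with their derivatives. Multiply $\epsilon^-$, resp. $\epsilon^+$, by a fixed cut-off function of $x$, resp. $x-\log m$, which removes it for $x\leq-c-1$, resp. $x\geq\log m+c+1$. We get a map $T_m$ with bounded dilatation and the same branch point as $G_m$, and $T_1=e^\xi$.

Write $T_m(x\pm i\pi)=-e^{B_m(x)}$. The same formulas define $B_m$ for all real $m\geq1$. We have $B_m(x)=x$ for $x\leq-c-1$, and $B_m(x)=m(x-\log m)$ for $x\geq\log m+c+1$. The equality in \eqref{eq:logder} gives
\[
B_m'(x)\asymp\min(m,1+e^x).
\]
Let $\frac13\leq m'/m\leq3$. By integration, $B_m-B_{m'}=O(\min(m,1+e^x))$ for $x\leq\log m+O(1)$. So in this range $\sigma=B_m^{-1}\circ B_{m'}$ satisfies $\sigma(x)-x=O(1)$ and $\sigma'\asymp1$. Beyond it, $\sigma(x)=\log m+\frac{m'}m(x-\log m')$.

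\smallskip\noindent$\bullet$ \emph{Gluing the tiles.} At each odd multiple of $\pi$, round $W$ down to an odd multiple of $\pi$, and let $\widetilde W$ be the piecewise affine interpolation of these values. Then $\widetilde W-W=O(1)$. The slope $m_\nu$ of $\widetilde W$ on the tile $\nu$ is an integer, with $m_\nu\geq1$ because $\rho\geq1$, and $\frac13\leq m_\nu/\rho\leq3$ on this tile. Put $\sigma^\pm=B_{m_\nu}^{-1}\circ B_{\rho(2\pi\nu\pm\pi)}$ and $y'=y-2\pi\nu$. For $x\leq2M$ define
\[
F_0(\xi)=T_{m_\nu}\big(X(x,y)+iy'\big),\qquad X(x,y)=\frac{\pi-y'}{2\pi}\,\sigma^-(x)+\frac{\pi+y'}{2\pi}\,\sigma^+(x).
\]
On the line between two tiles both definitions give $-e^{B_{\rho(y)}(x)}$, and $F_0$ is locally injective there. We have $\partial_xX\asymp1$ and, since $|\rho'|\leq\rho/M$, also $\partial_yX=O(1)$. Thus $F_0$ has bounded dilatation. Let $\xi_\nu$ be the point where $y'=0$ and $X=\log m_\nu$. The branch points of $F_0$ are the $\xi_\nu$ with $m_\nu\geq2$, and they have value $1$.

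Far to the left $F_0=e^\xi$. Near $x=2M$ we have $\log F_0=rx-q+i\widetilde W$, where $q(y)$ is the piecewise affine interpolation of $\rho\log\rho$. For $2M\leq x\leq6M$ put
\[
\log F_0=rx-\chi_1(x)q+i\big(W+\chi_1(x)(\widetilde W-W)\big),
\]
where $\chi_1$ decreases from $1$ to $0$ on $[2M,3M]$ and $|\chi_1'|\leq2/M$. The diagonal entries of the Jacobian matrix are positive and $\asymp\rho$, and the other two are $O(\rho)$ and $O(1/M)$. For $M$ large the dilatation is again bounded.

\smallskip\noindent$\bullet$ \emph{Prescribing the values.} Let $\lambda(y)$ be the continuous function equal to $\lambda_\nu$ for $|y-2\pi\nu|\leq\frac\pi2$ and affine in between. Let $\chi_2$ be smooth, equal to $1$ for $|x|\leq3M$ and to $0$ for $|x|\geq4M$, with $|\chi_2'|\leq2/M$. Put
\[
F=v\kappa(x)+e^{\lambda(y)\chi_2(x)}F_0.
\]
The gradient of $\lambda\chi_2$ is $O(\delta)$. Where it does not vanish, $F_0\neq0$ and the differential of $\log F_0$ has bounded inverse, by \eqref{eq:logder} and the formulas for $|x|\geq3M$. Where $\kappa'\neq0$ we have $|F_0|\geq e^{5M}$. So for $\delta$ small and $M$ large, $F$ has bounded dilatation and the same branch points as $F_0$. Properties (a)--(d) follow from the formulas.
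\end{proof}

Now fix an admissible pair $(U,g)$. The map $h$ extends conformally across $\partial U$, and then to an orientation preserving diffeomorphism of $\C$. We write
\[
w=h(z)=e^{s+i\theta},
\]
so that $U=\{s<0\}$. Choose $s_0>0$ such that $h$ is conformal on $\{s<s_0\}$ and $g(\partial U)\subset\{s>2s_0\}$. For a large integer $k$ we put
\[
\e=k^{-1/2},\qquad T=e^{\sqrt k},\qquad t=w^k,\qquad\theta_j=2\pi j/k,\qquad\cC=\{\e\leq s\leq6\e\}.
\]
Thus $|t|=T$ when $s=\e$. From now on constants may depend on $(U,g)$, but not on $k$. A quantity is \textsl{polynomially bounded} if it is at most $k^N$ for some constant $N$. Every such quantity is negligible compared with any positive power of $T$.

\begin{pro}\label{pro:model}
There are constants $R,N$ such that for every large $d$ one can find an integer $k$, tending to infinity with $d$, points $v_1,\ldots,v_k$, a compact set $\cL$, finitely many points $c_\nu\in\cL$ with labels $j(\nu)$, and proper quasiregular maps $F_\tau\colon\C\to\C$ of degree $d$, indexed by the vectors $\tau=(\tau_\nu)$ with $|\tau_\nu|\leq\delta/4$, with the following properties. Here $\eta=k^{-N}$.
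\begin{itemize}
\item[(i)] The set $\cL$ lies within distance $T^{-1/2}$ of a union of $k$ arcs of polynomially bounded total length. The discs $D(v_j,\eta)$ are disjoint from each other and from $\overline U\cup\cC\cup\cL$, and $k\eta^2\to0$. All these sets lie in $D(0,R)$.
\item[(ii)] $F_\tau$ is holomorphic outside $\cC\cup\cL$ and has dilatation bounded independently of $d$ and $\tau$. Its \textsc{Beltrami} coefficient depends continuously on $\tau$ at almost every point.
\item[(iii)] On $U$, the map $F_\tau$ does not depend on $\tau$ and tends to $g$ locally uniformly as $d\to\infty$.
\item[(iv)] The branch points of $F_\tau$ are the $v_j$ and the $c_\nu$. We have $F_\tau(v_j)=v_j$ and $F_\tau(c_\nu)=v_{j(\nu)}+e^{\tau_\nu}(c_\nu-v_{j(\nu)})$.
\item[(v)] $F_\tau$ maps the complement of $\{s\leq\e\}\cup\cL$ into $\cT=\{|z|>2R\}\cup\bigcup_jD(v_j,\eta/8)$.
\end{itemize}
\end{pro}

\begin{proof}
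We start from a large $k$. The degrees $d$ which it serves are specified in Step~3.

\smallskip\noindent\textbf{Step 1. The core.} For $|c|\leq1/k$ consider the entire function
\[
P(w)=\gamma(0)+\int_0^w(\gamma'(u)+c)\,e^{-u^k}\,\mathrm du.
\]
It tends to $\gamma$ locally uniformly in $\D$ as $k\to\infty$, and has no critical point in $\{s\leq6\e\}$. If $\gamma=\sum\gamma_nw^n$, its limit along the ray $\theta=\theta_j$ is
\[
v_j=\sum_n\gamma_n\Gamma(1+\tfrac nk)e^{in\theta_j}+c\,\Gamma(1+\tfrac1k)e^{i\theta_j}=\gamma(e^{i\theta_j})+O(1/k).
\]
For $j\neq l$, the inequality $|v_j-v_l|<k^{-4}$ confines $c$ to a disc of radius at most $k^{-3}$. These discs have total area less than $\pi k^{-2}$, so we can fix $c$ such that the $v_j$ are $k^{-4}$ apart.

The incomplete gamma function satisfies $\Gamma(a,t)=t^{a-1}e^{-t}(1+O(1/t))$, uniformly for $0<a\leq1$ and $|\arg t|\leq\frac{5\pi}4$. Hence, for $\e/2\leq s\leq3\e$ and $|\theta-\theta_j|\leq\frac{5\pi}{4k}$,
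\begin{equation}\label{eq:P}
P(w)-v_j=-\frac{e^{-t}}{kt}\Big(w(\gamma'(w)+c)+O(1/t)\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2. The channels.} Choose points $v_j'$ with $|v_j'-v_j|\leq k^{-5}$ whose coordinates $s(v_j')$ are $k^{-7}$ apart. They lie between $2s_0$ and some constant $s_1$. Choose a smooth function $\vartheta(s)$, zero for $s\leq s_0$ and for $s\geq s_1+1$, with polynomially bounded derivatives, such that
\[
\theta(v_j')\equiv\theta_j+\vartheta(s(v_j'))\pmod{2\pi}\qquad\text{for all }j.
\]
The twisted sectors $\{s<s_1+2,\ |\theta-\theta_j-\vartheta(s)|<\frac\pi{2k}\}$ are disjoint, and the $j$-th one contains $v_j'$. Round off their outer corners at scale $1/k$. Then apply a diffeomorphism which is supported in the discs $D(v_j,k^{-4}/3)$ and sends $v_j'$ to $v_j$; it and its inverse can be taken with polynomially bounded derivatives. We obtain \textsc{Jordan} domains $\Sigma_j\ni v_j$, the \textsl{channels}, contained in a fixed disc $D(0,R-1)$. Their closures meet only at $h^{-1}(0)$. The complement $\Sigma_\infty$ of these closures in the sphere is simply connected. In $\{s<s_0\}$ the channels are the $k$ sectors where $\Re t>0$, and $\Sigma_\infty$ consists of the $k$ sectors where $\Re t<0$, which we call the \textsl{gaps}.

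Fix $N\geq5$ so large that, with $\eta=k^{-N}$, the following holds. We have $D(v_j,2\eta)\subset\Sigma_j$, and the boundaries have total length at most $1/\eta$. Every disc of radius $\eta$ centred on them in $\{s\geq\e\}$ meets them in a single arc which, rescaled to unit size, is a graph of bounded $C^4$ norm.

Let $\Phi_j\colon\Sigma_j\to\D$ and $\Phi_\infty\colon\Sigma_\infty\to\{|z|>1\}\cup\{\infty\}$ be conformal, with $\Phi_j(v_j)=0$ and $\Phi_\infty(\infty)=\infty$. Let $G$ be one of the \textsc{Green} functions $-\log|\Phi_j|$, $\log|\Phi_\infty|$. We use the standard estimates for a positive harmonic function vanishing on a smooth arc (\textsc{Hopf}'s lemma, the boundary \textsc{Harnack} inequality and the \textsc{Schauder} estimates). On discs of radius $\asymp\eta$ centred on the boundary in $\{s\geq\e\}$, they show that $|\nabla G|$ varies by a bounded factor, that $G\asymp|\nabla G|\dist(\cdot,\partial\Sigma)$, and that $|\nabla^2G|=O(|\nabla G|/\eta)$. Moreover, points of $\{s\geq\e\}\cap D(0,2R)$ at distance $\gtrsim\eta$ from the boundary are joined within the domain by \textsc{Harnack} chains of $O(\eta^{-2})$ discs. So there is a constant $N'\geq3N$ such that, in $\{s\geq\e\}$,
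\begin{equation}\label{eq:green}
G\geq e^{-k^{N'}}\min(1,\dist(\cdot,\partial\Sigma)),\qquad e^{-k^{N'}}\leq|\nabla G|\leq e^{k^{N'}}\ \text{ on }\partial\Sigma.
\end{equation}

In the coordinate $t$, each sector is a half-disc of radius $e^{ks_0}$, on which $G$ is positive and vanishes along the diameter. By reflection we get, in the $j$-th channel and in the gap centred at $\theta_j+\pi/k$ respectively,
\begin{equation}\label{eq:sector}
\log\Phi_j=i\alpha_j-\beta_jt(1+e_j(t)),\qquad\log\Phi_\infty=i\alpha_j^*-\beta_j^*t(1+e_j^*(t)).
\end{equation}
Here $\alpha_j,\alpha_j^*\in\R$ and $\beta_j,\beta_j^*>0$. The functions $e_j,e_j^*$ are holomorphic, real on the imaginary axis, and $O(|t|e^{-ks_0})$ for $|t|\leq\frac12e^{ks_0}$, because the coefficients of an odd harmonic function which is positive on a half-disc are controlled by the first one. Evaluating $G$ at $s=\e$ and increasing $N'$, we may assume that $|\log\beta_j|,|\log\beta_j^*|\leq k^{N'}$.

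\smallskip\noindent\textbf{Step 3. The exponents.} Put $H=k^{N'+1}$, $M=6H$ and $a=\lceil e^{3H/2}\rceil$. Let $d$ be any integer with
\[
\tfrac72H\leq\log d\leq\tfrac92H.
\]
Every large $d$ satisfies this for some large $k$. Write $a\beta_j=e^{n_jH}$ and $d\beta_j^*=e^{n_j^*H}$; then $1\leq n_j\leq2$ and $3\leq n_j^*\leq5$.

Far from $U$ our map will be $v_j+\Phi_j^a$ or $\Phi_\infty^d$, whereas near $\partial U$ it behaves like $e^{-t}$. To supply the missing factors $e^{n_j^*H}$ and $e^{n_jH}$ in the exponents, we pinch first the gaps and then the channels.

Let $\phi\colon\R\to[0,1]$ be a fixed smooth function supported in $(0,1)$ and equal to $1$ on $[\frac13,\frac23]$. Put
\[
p(s)=\frac\pi{2k}\big(1-\phi(s/\e)\big)+p_0\,\phi(s/\e),\qquad E(s)=\int_{-\infty}^s\Big(\frac\pi{2p}-k\Big),
\]
where $p_0\in(0,\frac\pi{2k})$ is chosen so that $E(\e)=H$. Then $1/p_0$ is polynomially bounded and $|p'|\leq1$. Modify the domains in $\{3\e\leq s\leq5\e\}$, keeping their central rays, so that the channels have angular half-width $b(s)$ and the gaps $b^*(s)=\frac\pi k-b(s)$, where
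\[
b^*(s)=p(s-3\e)\ \text{ on }[3\e,4\e],\qquad b(s)=p(s-4\e)\ \text{ on }[4\e,5\e].
\]
Elsewhere in $\cC$ we have $b=b^*=\frac\pi{2k}$. From now on $\Sigma_j,\Sigma_\infty$ denote the modified domains; the maps $\Phi_j,\Phi_\infty$ will be used only for $s\geq5\e$, where nothing has changed.

We define $\zeta$ on the channels and $\omega$ on $\Sigma_\infty$, modulo $2\pi i$. For $2\e\leq s\leq5\e$ put
\begin{align*}
\zeta&=-\exp\Big(ks+n_jE(s-4\e)+\frac{i\pi}2\,\frac{\theta-\theta_j}{b(s)}\Big),\\
\omega&=\exp\Big(ks+n_j^*E(s-3\e)+\frac{i\pi}2\,\frac{\theta-\theta_j-\pi/k}{b^*(s)}\Big)+J.
\end{align*}
The term $J$ is zero except in one gap. There $J=2\pi in\psi$, where $n=O(k)$ is an integer fixed in Step~4, and $\psi$ is a fixed smooth function of $(\theta-\theta_j-\pi/k)/b^*$, equal to $0$ near one side of the gap and to $1$ near the other. Thus $\zeta=-t$ and $\omega=-t+J$ for $s\leq3\e$, while $\zeta=-a\beta_jt$ and $\omega=-d\beta_j^*t+J$ near $s=5\e$.

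For $5\e\leq s\leq6\e$, let $\chi$ be a fixed smooth function of $s/\e$ increasing from $0$ to $1$. With $a\alpha_j$ and $d\alpha_j^*$ reduced modulo $2\pi$, put
\[
\zeta=-a\beta_jt(1+\chi e_j)+i\chi a\alpha_j,\qquad\omega=-d\beta_j^*t(1+\chi e_j^*)+i\chi d\alpha_j^*+(1-\chi)J.
\]
For $s\geq6\e$ put $\zeta=a\log\Phi_j$ and $\omega=d\log\Phi_\infty$. The definitions match by \eqref{eq:sector}.

Away from the poles $v_j$ and $\infty$, the functions $\zeta$ and $\omega$ are local diffeomorphisms with bounded dilatation. Indeed, in the two exponentials above, the Jacobian matrix of the exponent with respect to $(s,\theta)$ is triangular, with diagonal entries $\asymp1/b$, resp. $1/b^*$, and third entry of at most the same order. The corrections involving $J$ and $\chi$ are $o(1)$ in $C^1$ relative to the main terms.

Let $\Gamma_j=\partial\Sigma_j\cap\{s\geq2\e\}$. On this arc $\zeta$ and $\omega$ are purely imaginary. Choosing continuous branches along it, we write $\zeta=iy$ and $\omega=iW(y)$, and put $\rho=W'$. The explicit formulas, \eqref{eq:green} and the boundary estimates of Step~2 give the following.
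\begin{itemize}
\item[($*$)] There is a radius $\eta'$, with $1/\eta'$ polynomially bounded, such that on every disc of radius $\eta'$ centred on $\Gamma_j$, each of $\zeta,\omega$ is, on its side of $\Gamma_j$, bi-\textsc{Lipschitz} with bounded constant after division by a scale factor. The scale factor of $\zeta$ is at least $T$, and that of $\omega$ is $\asymp\rho$ times as large. The function $\log\rho$ has polynomially bounded derivative with respect to arc length. Outside these discs, $\Re\zeta\leq-\sqrt T$ and $\Re\omega\geq\sqrt T$.
\end{itemize}

We claim that $1\leq\rho\leq e^M$. For $s\leq3\e$ we have $W(y)-y\in2\pi\Z$ and $\rho=1$. For $3\e\leq s\leq4\e$ we have $\rho=e^{n_j^*E}(1+n_j^*E'/k)$, with $E$ evaluated at $s-3\e$ and $j$ the index of the adjacent gap; this lies in $[1,e^{6H}]$. For $4\e\leq s\leq6\e$, up to a polynomially bounded factor, $\rho$ lies between $e^H$ and $e^{5H}$. For $s\geq6\e$, it equals $d/a$ up to a factor at most $e^{2k^{N'}}$, by \eqref{eq:green}. This proves the claim. Also $|\rho'|\leq\rho/M$ by ($*$). Extending $W$ to $\R$ with slope $1$, we can therefore apply Lemma~\ref{lem:seam}.

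\smallskip\noindent\textbf{Step 4. The map.} On $\{s\leq\e\}$ put $F_\tau=P\circ h$.

On $\{\e\leq s\leq2\e\}$, let $Q$ be the function equal to $v_j\kappa(-\Re t)$ for $|\theta-\theta_j|\leq\pi/k$. It is smooth, since it vanishes near the middle of each gap. By \eqref{eq:P},
\[
P-Q=e^{-t+\Psi},\qquad\Psi=O(k),\qquad\nabla_t\Psi=o(1),
\]
because $|P-v_j|\geq e^{5M-O(k)}$ wherever $\kappa\neq1$. The function $\Psi$ is multivalued, with period $O(k)$ around the annulus. We choose a branch on the complement of the special gap and continue it across that gap from the side $\psi=0$. On the side $\psi=1$ it then exceeds the original branch by $2\pi in$; this defines $n$. Let $\chi_0$ be a fixed smooth function of $s/\e$ decreasing from $1$ to $0$ on $[\e,2\e]$, and put
\[
F_\tau=Q+\exp\big(-t+\chi_0\Psi+(1-\chi_0)J\big).
\]
This is well defined. Since $|t|\geq T$, it is a local diffeomorphism with dilatation tending to $1$. It equals $P\circ h$ near $s=\e$, and $Q+e^{-t+J}$ near $s=2\e$.

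It remains to define $F_\tau$ for $s\geq2\e$. Near $\Gamma_j$ we use the coordinate $\xi=x+iy$ given by
\[
\zeta=\xi\quad(x\leq0),\qquad\omega=r(y)x+iW(y)\quad(x\geq0).
\]
By ($*$), on $|x|\leq6M$ this is a chart with bounded dilatation onto a band $\cL_j$ within distance $O(M/T)$ of $\Gamma_j$, and the $k$ bands are disjoint. Outside the bands put
\[
F_\tau=v_j+e^\zeta\ \text{ on }\Sigma_j,\qquad F_\tau=e^\omega\ \text{ on }\Sigma_\infty.
\]
There $\Re\zeta\leq-6M$, resp. $\Re\omega\geq6M$.

On $\cL_j$ we take the map of Lemma~\ref{lem:seam}, with $v=v_j$ and the following $\lambda_\nu$. Let $c_\nu\in\cL_j$ be the point with coordinate $\xi_\nu$. On the tiles meeting $\{s\geq3\e\}$ put
\[
\lambda_\nu=\log(c_\nu-v_j)+\tau_\nu,
\]
where the logarithm is continued along $\cL_j$, and $\tau_\nu=0$ when $m_\nu=1$. Consecutive logarithms differ by $O(M/T\eta)$, and all of them are $O(\eta^{-2})=o(M)$. The remaining tiles have $m_\nu=1$. At each end of $\cL_j$, more than $T$ of them lie in $\{s\geq\frac52\e\}$, and on these we bring $\lambda_\nu$ to $0$ by steps of size at most $\delta$. By Lemma~\ref{lem:seam}(a) and (c), all the definitions of $F_\tau$ match.

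We keep only the points $c_\nu$ with $m_\nu\geq2$, for all $j$, and let $j(\nu)$ record the band. Let $\cL$ be the union of the $\cL_j$ and of the set $\{\e\leq s\leq2\e,\ |\Re t|\leq6M\}$. The map $F_\tau$ equals $\Phi_\infty^d$ near infinity, so it is proper of degree $d$. Properties (i)--(iv) hold by construction. Outside $\{s\leq\e\}\cup\cL$ we have either $|F_\tau-v_j|\leq e^{-5M}$ for some $j$, or $|F_\tau|\geq e^{5M}$. This gives (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runge}]
By Lemma~\ref{lem:reduction} and a diagonal argument, it suffices to treat an admissible pair $(U,g)$ and to obtain locally uniform convergence in $U$. We use the notation of Proposition~\ref{pro:model}.

\smallskip\noindent$\bullet$ \emph{Fixing the points $c_\nu$.} Let $\varphi_\tau$ be the normalized quasiconformal map whose \textsc{Beltrami} coefficient is that of $F_\tau$ on $\cL$ and zero elsewhere. By (i), the area of $\cL$ is at most $T^{-1/3}$. So Lemma~\ref{lem:qc} gives
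\begin{equation}\label{eq:close}
\sup|\varphi_\tau-\mathrm{id}|=O(T^{-\alpha/3})=o(\eta).
\end{equation}
Since $|c_\nu-v_{j(\nu)}|\geq\eta$, the continuous map
\[
\tau\longmapsto\left(\log\frac{\varphi_\tau(c_\nu)-v_{j(\nu)}}{c_\nu-v_{j(\nu)}}\right)_\nu
\]
sends the closed polydisc of parameters into itself. By \textsc{Brouwer}'s theorem it has a fixed point $\tau$. Write $F$ and $\varphi$ for the corresponding maps. By (iv), $F(c_\nu)=\varphi(c_\nu)$ for all $\nu$.

\smallskip\noindent$\bullet$ \emph{Fixing the points $v_j$.} By \eqref{eq:close} there is a diffeomorphism $\sigma$, with dilatation tending to $1$, which is the identity outside the discs $D(v_j,\eta/4)$ and the translation by $\varphi(v_j)-v_j$ on $D(v_j,\eta/8)$. Put
\[
\widetilde F=F\circ\varphi^{-1}\circ\sigma.
\]
Its branch points are the $v_j$ and the $\varphi(c_\nu)$, and all of them are fixed. Its dilatation is uniformly bounded, and its \textsc{Beltrami} coefficient vanishes almost everywhere outside
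\[
\mathcal B=\varphi(\cC\setminus\cL)\cup\bigcup_j\{\eta/8\leq|z-v_j|\leq\eta/4\}.
\]
By (i), (v) and \eqref{eq:close}, we have $\mathcal B\cap\cT=\emptyset$, and $\widetilde F(\mathcal B\cup\cT)\subset\cT$ up to the null set $\varphi(\{s=\e\})$, which we remove from $\mathcal B$. Thus every orbit visits $\mathcal B$ at most once.

Let $\mu$ be the \textsc{Beltrami} coefficient equal to that of $\widetilde F^{\,n+1}$ on $\widetilde F^{-n}(\mathcal B)$, for $n\geq0$, and to zero outside $\mathcal E=\bigcup_{n\geq0}\widetilde F^{-n}(\mathcal B)$. It is $\widetilde F$-invariant, and $\|\mu\|_\infty$ is bounded away from $1$ independently of $d$. Moreover $\mathcal E\subset\overline{D(0,2R)}$. If $\Theta$ is the normalized quasiconformal map with coefficient $\mu$, then
\[
f_d=\Theta\circ\widetilde F\circ\Theta^{-1}
\]
is holomorphic and proper of degree $d$, and it fixes all its critical points. It is a conservative polynomial.

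\smallskip\noindent$\bullet$ \emph{Convergence.} By (iii) and \eqref{eq:close}, $\widetilde F\to g$ locally uniformly in $U$. In view of Lemma~\ref{lem:qc}, it only remains to prove that $\area(\mathcal E)\to0$. The set
\[
\mathcal N=\varphi\big(\{0\leq s\leq6\e\}\cup\cL\big)\cup\bigcup_j\overline{D(v_j,\eta/4)}
\]
has area tending to $0$, by (i) and \eqref{eq:close}. By (v), we have $\mathcal E\subset\varphi(U)\cup\mathcal N$.

Next, almost every point of $U$ leaves $\overline U$ under iteration of $g$ without meeting $\partial U$. Indeed, the preimages of $\partial U$ have zero area. Since $g(\partial U)\cap\overline U=\emptyset$ and $g'\neq0$, the set $U\cap g^{-1}(U)$ has finitely many components $U_l$, each relatively compact in $U$ and mapped conformally onto $U$. Choose a disc $\Delta_0\Subset U$ disjoint from them. As $\iota$ runs through the inverse branches of all iterates of $g$ on $U$, the sets $\iota(\Delta_0)$ are disjoint. By \textsc{Koebe}'s theorem, $\area\iota(\bigcup U_l)=O(\area\iota(\Delta_0))$. So the areas of the sets of points which stay $n$ steps in $U$ form a convergent series, and the assertion follows.

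Almost every point of $U$ therefore lies in a closed disc $\Delta$ such that, for some $n\geq1$, the sets $\Delta,\ldots,g^{n-1}(\Delta)$ lie in $U$, the set $g^n(\Delta)$ is disjoint from $\overline U$, and $g^n$ is injective near $\Delta$. For large $d$, the map $\widetilde F^{\,n}$ is holomorphic near $\Delta$ and converges there to $g^n$. Hence $\mathcal E\cap\Delta\subset\widetilde F^{-n}(\mathcal N)\cap\Delta$, and the area of this set tends to $0$. Finitely many such discs cover $U$ up to a set of arbitrarily small area, and $\area(\varphi(U)\setminus U)\to0$. So $\area(\mathcal E)\to0$, and $f_d\to g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:germs}]
Choose numbers $r_z>0$, $z\in Z$, such that $|g'(z)|r_z>r_{g(z)}$ whenever $g(z)\in Z$. This is possible along each cycle because it is repelling, and the other points are then treated by going backwards along the orbits. For small $\varrho>0$, the union $K$ of the closed discs of centre $z$ and radius $\varrho r_z$ satisfies $g(\partial K)\cap K=\emptyset$, and Theorem~\ref{thm:runge} applies.
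\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indices}]
After a small perturbation we may assume that $\lambda_i\neq0$ and $\Re\lambda_i<\frac12$. Then $\mu_i=1-1/\lambda_i$ has modulus $>1$. Take distinct points $z_1,\ldots,z_n$ and apply Corollary~\ref{cor:germs} to the function equal to $z_i+\mu_i(z-z_i)$ near $z_i$. By \textsc{Hurwitz}'s theorem, $f_d$ has a fixed point tending to $z_i$, whose multiplier tends to $\mu_i$. The homogeneous convex foliation associated with $f_d$ has the required indices. The choice $\lambda_1=\frac14$, $\e=\frac14$ contradicts (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:16}]
With $u=z^5$ and $D_1=44u^2+32u-1$, put
\[
f_1(z)=\frac{z^6(44+32u-u^2)}{D_1}.
\]
Expanding, we find
\[
f_1'(z)=-\frac{264\,z^5(u-1)^4}{D_1^2},\qquad f_1(z)-z=-\frac{z(u-1)(u^2+13u+1)}{D_1}.
\]
So $f_1$ has degree $16$, and its $7$ critical points, namely $0$, $\infty$ and the fifth roots of unity, are fixed. The map commutes with $z\mapsto e^{2\pi i/5}z$ and $z\mapsto1/z$, which permute its $10$ other fixed points transitively. These therefore have a common index $\lambda$. The indices $\frac1{1-\mu}$ of all the fixed points of a rational map add up to $1$. Thus $7+10\lambda=1$ and $\lambda=-\frac35$.

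Now let $u=z^3$, $\varpi=i\sqrt3$, $D_2=(18+10\varpi)u^2-(12+4\varpi)u+3$, and
\[
f_2(z)=\frac{z^{10}\big(3u^2-(12+4\varpi)u+18+10\varpi\big)}{D_2}.
\]
With $q_1=u^2-\frac{9+5\varpi}6u+1$ and $q_2=u^2-\frac{3+\varpi}2u+1$ we find
\[
f_2'(z)=\frac{30(18+10\varpi)\,z^9(u-1)^2q_1}{D_2^2},\qquad f_2(z)-z=\frac{3z(u-1)q_1q_2}{D_2}.
\]
So $f_2$ has degree $16$ and $11$ critical points, all fixed. Its $6$ other fixed points, the roots of $q_2(z^3)$, are permuted transitively by the symmetries $z\mapsto e^{2\pi i/3}z$ and $z\mapsto1/z$ of $f_2$. Their common index satisfies $11+6\lambda=1$, so $\lambda=-\frac53$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smale}]
(a) Let $\mathrm k(u)=u/(1-u)^2$ be the \textsc{Koebe} function, which omits $-\frac14$ on $\D$. Fix $0<r<1$ and a small $\varrho>0$. On $K_1=\mathrm k(\{|u|\leq r\})$ put $g=-\frac14+\varrho\,\mathrm k^{-1}$. On $K_2=\{|z+\frac14|\leq\varrho r^2\}$ let $g$ be a translation by a large constant. Then $K=K_1\cup K_2$ and $g$ satisfy the assumptions of Theorem~\ref{thm:runge}.

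We have $f_d(0)\to-\frac14$ and $f_d'(0)\to\varrho$, and for large $d$ there is no critical point of $f_d$ in $K_2$. Every critical point $c$ thus satisfies $f_d(c)=c$ and $|c+\frac14|\geq\varrho r^2$, while $|c|\leq|c+\frac14|+\frac14$. Hence
\[
\liminf_{d\to\infty}S(f_d,0)\geq\frac{r^2}{\varrho r^2+\frac14},
\]
and the right-hand side tends to $4$ as $r\to1$ and $\varrho\to0$.

(b) It suffices to approximate a real polynomial $q$. For $\e>0$, the function $g(z)=q(z)+i\e(1+z)$ has no critical point on $K=[0,1]$, and $g(K)\cap K=\emptyset$. So Theorem~\ref{thm:runge} applies to $g$.
\end{proof}

\section{Conjectures}

\noindent A critical point of a non constant limit of conservative polynomials is necessarily fixed. Theorem~\ref{thm:runge} treats the case where there is none, and we expect fixed critical points to cause no further obstruction.

\begin{conj}
Theorem~\ref{thm:runge} remains true if $g$ is allowed to have finitely many critical points in $K$, all of them fixed.
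\end{conj}

By Theorem~\ref{thm:indices}, every large degree contains pairs of indices whose product is as close to $1$ as we wish. An exact equality is an arithmetic coincidence, about which our construction says nothing. The example of Theorem~\ref{thm:16} comes from symmetry. If the $n$ non critical fixed points of a critically fixed map of degree $d$ have the same index, this index is $-(d-n)/n$. Two such maps therefore give reciprocal indices when $n+n'=d$. The values $(n,n')=(2,2),(3,4),(6,10)$ correspond to $d=4,7,16$. We propose the following replacement for (C1), which we have not proved.

\begin{conj}
We have $\mathcal{HCS}_d=\{(1-d)^{\pm1}\}$ for all but finitely many $d$.
\end{conj}

The degrees produced in \S2 are very large, and we do not know the smallest degree in which (C2) fails.

\end{document}
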